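\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rmk}{Remark}[section]
\newtheorem*{sett}{Standing Hypotheses}
\numberwithin{equation}{section}

\title[Inverse cascade under steady forcing]{An inverse energy cascade for the steadily forced two-dimensional Navier--Stokes equations}
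\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth, time-independent, spatially periodic force for which the two-dimensional Navier--Stokes equations on arbitrarily large tori have solutions that carry a constant flux of energy from the scale of the force to the scale of the domain. The force and the viscosity are fixed, and the flux stays bounded away from zero as the domain grows and the Ekman friction vanishes. In particular, friction can dissipate energy at a rate that does not vanish with its coefficient, and the third-order law of the inverse cascade holds. The solutions are long chains of Kelvin--Helmholtz waves. We show that these waves lock in phase, by estimates that are uniform in the length of the chain.
\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional (2D) Navier--Stokes equations with linear, or Ekman, friction are the basic model for turbulence in thin fluid layers. In units in which the viscosity is one, they read
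\begin{equation}\label{nse}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u-\alpha u+f,\qquad\nabla\cdot u=0.
\end{equation}
We pose them on the torus $\T_L^2=(\R/L\Z)^2$. Here $u$ is the velocity, $p$ the pressure, $\alpha\ge0$ the friction coefficient, and $f$ a time-independent body force. Both $u$ and $f$ have zero spatial mean. We write $\av{\cdot}$ for the average over space and time.

Kraichnan \cite{Kr} predicted that when the force acts at a fixed scale, the nonlinear term carries energy to ever larger scales. The rate $\varepsilon$ of this \emph{inverse cascade} should be independent of the scale, and should remain positive as $L\to\infty$ and $\alpha\to0$. The energy is then removed by friction, however weak, or it accumulates at the scale of the domain. The persistence of $\varepsilon$ in this limit is the large-scale counterpart of anomalous dissipation in three dimensions.

Most rigorous results on this picture are restrictions or are conditional. Upper bounds on the dissipation rates are proved in \cite{AD,CFM,CR}, and the direction of the mean flux is determined in \cite{GT}. Sufficient conditions for an inverse cascade are given in \cite{BFJ} for steady forces. For random forces, Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} derive the third-order laws from an assumed dissipation anomaly, and show that an anomaly of this kind is necessary (see also \cite{CHS}). Recently, upscale transfer over a short time interval was proved near a vortex collapse \cite{Ng}, and a condensation bound was proved for an effective diffusion model \cite{SW}. To the best of our knowledge, no fixed force was known for which \eqref{nse} sustains a non-vanishing mean flux through arbitrarily small wavenumbers.

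For steady forces there has been reason to doubt that this can happen. A uniformly bounded velocity has flux $O(\kappa^2+\alpha)$ through small wavenumbers $\kappa$, so a cascade requires large velocities. But a fast flow sweeps the fluid across the pattern of the force, which then does little work. Tsang and Young \cite{TY} observed $\varepsilon\sim\alpha^{1/3}$ for this reason, and argued that this law is characteristic of steady, spectrally confined forces. See \cite{GY} for the case without friction.

The main result of this paper is Theorem \ref{thm:main}. It provides an open set of steady periodic forces, containing trigonometric polynomials, for which \eqref{nse} has solutions with an asymptotically constant flux $\varepsilon\ge c>0$ throughout the range $L^{-1}\ll\kappa\ll1$, for all large $L$ that are multiples of the period of the force. These solutions obey the third-order law, and they can be chosen so that
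\[
\liminf_{\alpha\to0}\ \alpha\av{|u|^2}>0 .
\]
They are periodic in time up to translation. Hence they lie on the global attractor and carry invariant measures. They are special solutions, and we do not claim that they are stable (see Remark \ref{rmk:scope}).

Our force is parallel to the $x$-axis and independent of $x$, so that it is insensitive to sweeping in that direction. It maintains a periodic array of shear layers, each of which can either be laminar or carry a small traveling wave. A wave reduces the jump of the mean velocity across its layer. If the layers in one part of the domain carry waves and the others do not, the mean velocity forms a jet of width and amplitude of order $L$.

The difficulty is that the waves travel at different speeds and their phases are neutral. Each three consecutive waves are in resonance, and their interaction produces slow fluctuations of the Reynolds stress. The mean shear depends on this stress through a parabolic singular integral, which is not bounded on $L^\infty$ uniformly in $L$. Thus it is not enough that the interaction be weak. We show instead that all the waves can lock in phase. We pin the mean flow at the layers by auxiliary forces, solve the pinned problem with bounds independent of $L$, and compute these forces to second order in the interaction (section \ref{sect:apriori}). They vanish when the phases solve a nonlinear recursion, for which we find an explicit nondegenerate solution of arbitrary length (section \ref{sect:exist}). Solving a controlled problem and then requiring the control to vanish is a form of Lyapunov--Schmidt reduction, which also underlies the determining forms of \cite{FJKT}. Our treatment of many weakly interacting structures is in the spirit of \cite{ZM}. The analysis of a single layer, which starts from Drazin's dispersion relation \cite{Dr} and uses Stuart's expansion \cite{St}, is in Appendix \ref{app}.

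\section{Preliminaries}\label{sect:prelim}

\subsection{Mean flow and sources}
Let $f=(F(y),0)$. All functions in the construction are $2\pi$-periodic in $x$ and $2\pi/\omega$-periodic in $t$, for some $\omega>0$. For $g=\sum g_{km}(y)e^{i(kx+m\omega t)}$, we denote by $g_0$ the $x$-average and by $g_1$ the coefficient of $e^{ix}$. We set $g_{\ne}=g-g_0$. For real $g$ we write $\bar g=g_{00}$.

Let a real profile $U(y)$ and a real \emph{source} $s(x,y,t)$ be given. Their \emph{fields} $w=(\psi,\zeta,\tilde U,\bar s)$ are defined by
\[
\zeta=\Gamma s_{\ne},\qquad\psi=\Delta^{-1}\zeta,\qquad\tilde U=\Gamma(s_0-\bar s),\qquad\Gamma=(\partial_t+\alpha+U\partial_x-\Delta)^{-1}.
\]
The operator $\Gamma$ acts separately on each mode $(k,m)\neq(0,0)$. Let $B$ be the symmetric bilinear form with
\[
B(w,w)=(\tilde U_{yy}-\bar s)\psi_x-\tilde U\zeta_x-(\psi_y\zeta_x-\psi_x\zeta_y)_{\ne}+(\psi_x\zeta)_0 .
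\]
For $u=(U+\tilde U+\psi_y,-\psi_x)$, the vorticity equation and the $x$-averaged momentum equation become
\begin{align}
s&=\big(\alpha(U-\av U)-F\big)\psi_x+B(w,w),\label{eq:s}\\
U''&=\alpha(U-\av U)-F-\bar s.\label{eq:U}
\end{align}
Here the friction acts on $u-\av u$. Since $F$ does not depend on $x$, a solution of \eqref{eq:s}--\eqref{eq:U} that is $L$-periodic in $y$, with $L\in2\pi\N$, yields the solution
\begin{equation}\label{galilei}
u(x+\av Ut,y,t)-(\av U,0)
\end{equation}
of \eqref{nse}. Equation \eqref{eq:s} implies that $\bar s=-\tau'$, where $\tau=-\overline{\psi_x\psi_y}$ is the mean Reynolds stress.

\subsection{Norms and decay estimates}
We measure functions locally in $y$ by
\[
[g](y)=\sum_{k,m}\|g_{km}\|_{L^2(y-1,y+1)},
\]
and denote by $X_\theta$ the space of sources with norm $\int_\R e^{\theta|y|}[s]\,dy$. The sizes of the velocity and of the vorticity are
\[
[w]_v=[\nabla\psi]+[\nabla\psi_y]+[\tilde U]+[\tilde U_y],\qquad[w]_\zeta=[\zeta]+[\nabla\zeta]+[\tilde U_{yy}]+[\bar s].
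\]
We put $[w]=[w]_v+[w]_\zeta$. By the Sobolev inequality,
\begin{equation}\label{prod}
[B(w,\hat w)]\lesssim[w]_v[\hat w]_\zeta+[\hat w]_v[w]_\zeta .
\end{equation}
The following lemma is proved in Appendix \ref{app}. Its last two parts express that vorticity decays faster than a potential flow when it moves relative to the fluid.

\begin{lemm}\label{lem:ode}
Let $k\in\Z\setminus\{0\}$, let $W$ be real and continuous, and let $z$ be a bounded solution of $-z''+(k^2+\alpha+iW)z=g$ on $\R$. The following bounds are uniform in $k$, $\alpha$ and $W$.
\begin{enumerate}[(a)]
\item $|k|[z]+[z']\lesssim e^{-\rho|\cdot|}*[g]$ with $\rho=\min\{|k|,2\}$.
\item If $|k|=1$ and $z$ is supported in an interval on which $|W|\ge4$, then the same holds with $\rho=3/2$.
\item Let $|k|=1$, $0<\theta\le1/10$ and $d(y)=\min\{y,P-y\}$. Suppose that on $(0,P)$ we have $[z]+[z']\le1$ and $[g]\le e^{-(1+\theta)d}$, and that $|W|\ge4$ where $1\le d\le P/10$. Then $[z]+[z']\le C_\theta e^{-(1+\theta/10)d}$ on $(0,P)$, uniformly in $P$.
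\end{enumerate}
\end{lemm}

Part (a) and the explicit kernels of $\Delta^{-1}$ and $(\alpha+im\omega-\partial_y^2)^{-1}$ give, uniformly in $U$,
\begin{equation}\label{fields}
[w]\le C_\omega\,e^{-\rho_0|\cdot|}*[s],\qquad\rho_0=\min\{1,\sqrt{\omega/2}\}.
\end{equation}
For the same reason $\partial_x\Gamma$ is bounded. By the resolvent identity, the fields therefore depend smoothly on $U\in L^\infty$, with uniformly bounded derivatives.

\subsection{A single shear layer}
Now let $y\in\R$, $\alpha=0$ and $F=-H''$. For $s\in X_\theta$, let $V[s]$ solve $V''=-\bar s$ for $y\ne0$, with $V(0)=0$ and $V'(\pm\infty)=0$. Then $|V[s]|\le\int|y||\bar s|\,dy$. For $b,\sigma\in\R$ put
\[
Q^\sigma(s,b)=H''\psi_x+B(w,w),
\]
where the fields of $s$ are computed with the profile $H+b+\sigma y+V[s]$. We denote by $\K_b$ the derivative of $Q^0(\cdot,b)$ at $s=0$. Throughout, $\theta_1=10^{-3}$.

\begin{prop}\label{prop:layer}
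Let $\epsilon_0>0$. There exist a smooth odd function $H$, with $H=R\sgn y$ for $|y|\ge1$ and $|R-4\sqrt3|<1/10$, and numbers $a,\mu,\sigma_0\in(0,1/100)$ with the following properties. They hold uniformly in $\omega\in[\mu a^2,2\mu a^2]$ and $\sigma\in[-\sigma_0,0]$, for each $\theta\in(0,1/4]$.
\begin{enumerate}[(a)]
\item The operator $I-\K_b$ is invertible on $X_\theta$, uniformly in $b\in\R$.
\item There is a time-independent solution $s^\sigma=Q^\sigma(s^\sigma,0)$. Its stress $\tau^\sigma$ is even, $V[s^\sigma]=\int_0^y\tau^\sigma$ is bounded by $1/10$, and $J(\sigma)=\int_\R\tau^\sigma$ is a $C^1$ function with $|J+a^2/\sqrt3|\le a^2/100$. Its fields satisfy
\begin{equation}\label{tails}
[w^\sigma]_v\lesssim e^{-|y|},\qquad[w^\sigma]_\zeta\lesssim e^{-(1+\theta_1)|y|},\qquad[\bar s^\sigma]\lesssim e^{-(2+\theta_1)|y|},
\end{equation}
and their modes with $|k|\ge2$ are $O(e^{-9|y|/5})$. As $y\to\pm\infty$ and $\sigma\to0$, both $e^{|y|}\psi^\sigma_1$ and $\mp e^{|y|}\partial_y\psi^\sigma_1$ tend to a number $A_\pm$ with $|A_\pm-2a|\le\epsilon_0a$.
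\item Let $\K^\sigma=DQ^\sigma(s^\sigma,0)$. There is a linear functional $\ell(z)$, depending only on the time-independent part of $z$ on $|y|\le1$, such that $(z,b)\mapsto(z-\K^\sigma(z,b),\ell(z))$ is invertible on $X_\theta\times\R$.
\item Let $G_\pm(t)$ be complex linear combinations of $e^{i\omega t}$ and $e^{-i\omega t}$. Let $w^{in}=(\psi^{in},0,0,0)$, where $\psi^{in}=(G_+e^y+G_-e^{-y})e^{ix}+\text{c.c.}$ Let $z$ be the solution with time frequencies $\pm\omega$ of
\begin{equation}\label{scatter}
z=\K^0(z,0)+H''\psi^{in}_x+2B(w^0,w^{in}).
\end{equation}
Then the outgoing amplitudes $E_\pm(t)=-\frac12\int_\R e^{\pm y}(\Gamma z)_1\,dy$ satisfy
\[
|E_\pm-2i\Theta|\le\frac{\epsilon_0}{\omega}\max_t(|G_+|+|G_-|),
\]
where $\Theta$ has zero time average and $\Theta'=\frac{28}5\im\big(e^{i\pi/3}G_++e^{-i\pi/3}G_-\big)$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app}. Part (d) says that the wave responds to a slowly oscillating signal mainly by shifting its phase.

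\begin{rmk}
The notation $A\lesssim A'$ means $A\le CA'$. In sections \ref{sect:exist} and \ref{sect:apriori}, such constants may depend on $H$, $a$ and $\mu$, but on nothing else unless we say so. The symbol $o(1)$ refers to the limit $P\to\infty$, where $P$ is the distance between layers, and is uniform in their number.
\end{rmk}

\section{The inverse cascade}\label{sect:main}

Let $u_{\le\kappa}$ be the projection of $u$ onto wavevectors $|\xi|\le\kappa$, and let $\delta_hu=u(\cdot+h)-u$. The upscale energy flux and the third-order structure function are
\[
\Pi(\kappa)=-\av{(u\cdot\nabla u)\cdot u_{\le\kappa}},\qquad S_3(r)=\frac1{2\pi}\int_{|e|=1}\av{|\delta_{re}u|^2\,\delta_{re}u\cdot e}\,de .
\]

\begin{thm}\label{thm:main}
There exist $P\in2\pi\N$, constants $c,C>0$, and a nonempty set $\mathcal O$ of smooth $P$-periodic functions of zero mean, open among such functions in the supremum norm, with the following property. Let $f=(F(y),0)$ with $F\in\mathcal O$, let $L\in P\N$ with $L\ge C$, and let $0\le\alpha\le cL^{-2}$. Then \eqref{nse} has a smooth solution on $\T_L^2\times\R$, periodic in time up to a translation in $x$, such that the following hold for some $\varepsilon\in[c,C]$.
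\begin{enumerate}[(i)]
\item For $2\pi/L\le\kappa<2\pi/P$,
\[
\Pi(\kappa)\ge c\qquad\text{and}\qquad|\Pi(\kappa)-\varepsilon|\le C\Big(\kappa+\frac1{\kappa L}\Big).
\]
\item For $1\le r\le L$,
\[
\Big|\frac{S_3(r)}r-2\varepsilon\Big|\le C\big(r^{-1/2}+(r/L)^{1/2}\big).
\]
\item $cL^2\le\av{|u|^2}\le CL^2$.
\end{enumerate}
\end{thm}

Taking for $L$ the largest admissible value, we obtain the following.

\begin{coro}
Fix $F\in\mathcal O$. For every small $\alpha>0$, equation \eqref{nse} has a spatially periodic solution of zero mean, periodic in time up to translation, with $\alpha\av{|u|^2}\ge c^2/4$.
\end{coro}

We deduce the theorem from the next proposition, which is proved in section \ref{sect:exist}.

\begin{prop}\label{prop:jet}
For suitable $P,\mathcal O,c,C$, and all $F,L,\alpha$ as in Theorem \ref{thm:main}, there exist a smooth solution $u$, periodic in time up to a translation in $x$, an $L$-periodic Lipschitz function $U^\sharp(y)$ of zero mean, and a number $S\in[c,C]$ such that:
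\begin{enumerate}[1.)]
\item $|u-(U^\sharp,0)|\le C$, and the total variation of $(U^\sharp)'$ over a period is at most $C$;
\item $(U^\sharp)'+S$ is nonnegative and vanishes outside an arc of length $L/4$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The time average of the nonlinear transfer of energy into the wavevector $\xi$ is
\[
T(\xi)=(|\xi|^2+\alpha)\av{|\hat u(\xi)|^2}-\re\av{\hat f(\xi)\cdot\hat u(-\xi)} .
\]
The energy balance gives $\av{|\nabla u|^2+\alpha|u|^2}\le\av{|\partial_y^{-1}F|^2}$. This implies that $\sum|T(\xi)|\le C$, and it gives the upper bound in (iii). For $|\xi|<2\pi/P$ we have $\hat f(\xi)=0$, so that $T(\xi)\ge0$. Hence $\Pi(\kappa)=\mathcal D(u_{\le\kappa})$ for $\kappa<2\pi/P$, where $\mathcal D(v)=\av{|\nabla v|^2+\alpha|v|^2}$.

Put $\varepsilon=\mathcal D(U^\sharp)$. By 1.), the $j$-th Fourier coefficient of $(U^\sharp)'$ is $O(1/|j|)$. Hence $\varepsilon\le C$ and $\varepsilon-\mathcal D(U^\sharp_{\le\kappa})\le C/(\kappa L)$. Also $\mathcal D((u-(U^\sharp,0))_{\le\kappa})\le C\kappa^2$. This proves the second bound in (i). By 2.), the first Fourier coefficient of $(U^\sharp)'$ has modulus at least $S/\sqrt2$. For large $L$, the lower bounds on $\varepsilon$, $\Pi$ and $\av{|u|^2}$ follow.

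Finally, integrating the K\'arm\'an--Howarth--Monin identity $\nabla_h\cdot\av{|\delta_hu|^2\delta_hu}=4\sum T(\xi)e^{i\xi\cdot h}$ over a disk gives
\[
S_3(r)=2r\sum_\xi T(\xi)\,\jmath(r|\xi|),\qquad\jmath(z)=2J_1(z)/z,
\]
with $J_1$ the Bessel function. We have $|1-\jmath(z)|\le z^2$ and $|\jmath(z)|\le C(1+z)^{-3/2}$. Split the sum at $|\xi|=(rL)^{-1/2}$ and $|\xi|=r^{-1/2}$. By (i) and the positivity of $T$, the first part is $\varepsilon$ and the second is zero, up to the error allowed in (ii). The third part is $O(r^{-3/4})$.
\end{proof}

\begin{rmk}\label{rmk:scope}
The conclusions cannot hold for every solution, since the laminar shear flow has no flux. We do not know whether they hold for typical solutions. The viscosity is fixed, only a small fraction of the injected energy goes to large scales, and viscosity shares its removal there with friction. The transfer is not local in scale, and we make no claim about a $\kappa^{-5/3}$ spectrum. By the energy balance above, the orders of magnitude in (i) and (iii) are the largest possible for a fixed periodic force.
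\end{rmk}

\section{Proof of existence of the cascading solution}\label{sect:exist}

The parameters are chosen in the following order, here and in section \ref{sect:apriori}.

\begin{sett}\
\begin{enumerate}[(H1)]
\item $\epsilon_0$ is a small absolute constant, and $H,R,a,\mu$ are given by Proposition \ref{prop:layer};
\item $K$ is large, $P\in2\pi\N$ is large depending on $K$, and $\eta=e^{-P}$;
\item $\delta_0$ is small depending on $P$, and $F=-\sum_{j\in\Z}H''(y-jP)+F_1$, where $F_1$ is smooth and $P$-periodic, has zero mean, and satisfies $\|F_1\|_{L^\infty}<\delta_0$;
\item $L=NP$ with $N\ge1/\delta_0$, $\ 0\le\alpha\le\delta_0L^{-2}$, and $n=\lfloor(1-5\mu/2)N\rfloor$.
\end{enumerate}
\end{sett}

We take for $\mathcal O$ the set of functions $F$ in (H3). The layers lie at $y_j=jP$. Layer $j$ is \emph{active} if $1\le j\le n$ and \emph{passive} if $n<j\le N$. The \emph{link} $I_j=(y_j,y_{j+1})$ is \emph{locked} if $1\le j<n$ and \emph{free} if $n\le j\le N$. All objects attached to layers and links are extended $L$-periodically in $y$.

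\subsection{The pinned problem}
The \emph{data} are phases $\vartheta_1,\dots,\vartheta_n$, with $\vartheta_1=\vartheta_2=0$, and slopes $e_j$ on the free links, with $|e_j|\le K\eta^2$. We set $e_j=0$ on the locked links. Define $\sigma$ and $\omega$ by
\begin{equation}\label{closure}
N(\sigma P+2R)+nJ(\sigma)+P\sum_{j=1}^Ne_j=0,\qquad\omega=-(\sigma P+2R+J(\sigma)).
\end{equation}
For large $P$, the contraction principle gives a unique $\sigma$ with $|\sigma P+2R|\le a^2$, continuous in the data. Moreover $\omega=(1-n/N)|J|+o(1)$ lies in $[\mu a^2,2\mu a^2]$.

At the active layer $l$ we place the wave
\[
s_l=s^\sigma(x+l\omega t+\vartheta_l,\,y-y_l),\qquad U_l=-l\omega+\sigma(y-y_l)+(H+V[s^\sigma])(y-y_l),
\]
with fields $w_l=(\psi_l,\zeta_l,0,\bar s_l)$ and stress $\tau_l$. We call the variables $(x+l\omega t+\vartheta_l,\,y-y_l,\,t)$ \emph{frame $l$}. A change of frame only permutes the Fourier modes and changes their phases, so it preserves our norms. Put $s^*=\sum_ls_l$, and define $U^*$ by $U^*(y_1)=-\omega$ and
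\[
(U^*)'=\sigma+e_j+\sum_{i\in\Z}H'(y-y_i)+\sum_l\tau_l\quad\text{on }I_j .
\]
The first equation in \eqref{closure} says that $U^*$ is $L$-periodic. Since $V[s^\sigma]=\frac J2\sgn y+O(e^{-2|y|})$, the second gives
\begin{equation}\label{speeds}
U^*(y_l)=-l\omega+O(\eta^2),\qquad1\le l\le n,
\end{equation}
with no accumulation of errors in $l$.

In the \emph{pinned problem}, the unknowns are $s$ and real numbers $b_j$, with $b_j=0$ at the passive layers. We define $U$ by solving \eqref{eq:U} on each link separately, with $U(y_j)=U^*(y_j)+b_j$. We then require \eqref{eq:s}, and $\ell(s-s^*)=0$ in the frame of each active layer.

For a solution of this problem, the total stress
\begin{equation}\label{Sigma}
\Sigma=U'-\sum_{i\in\Z}H'(y-y_i)+\partial_y^{-1}F_1-\tau
\end{equation}
satisfies $\Sigma'=\alpha(U-\av U)$ on each link. Here $\partial_y^{-1}F_1$ has zero mean. The jumps of $\Sigma$ at the layers are the pinning forces. They all vanish, so that \eqref{eq:U} holds on the whole line, if and only if
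\[
\Sigma_j:=\Sigma(y_j+)-\alpha\int_{y_1}^{y_j}(U-\av U)\,dy
\]
is independent of $j\in\{1,\dots,N\}$.

We parametrize the phases by $\varphi_j=\vartheta_{j+1}-2\vartheta_j+\vartheta_{j-1}$, for $2\le j\le n-1$, and write
\[
p_j=\cos(\varphi_j-\pi/3),\qquad q_j=\cos(\varphi_j+\pi/3),\qquad p_1=q_n=0 .
\]

\begin{prop}\label{prop:pinned}
Assume (H1)--(H4). The pinned problem has a solution, continuous in the data, for which $[w]$ and $U-U^*$ are bounded and $\int_{y_n}^{y_{N+1}}|\tau|\,dy\lesssim1$. With $\Lambda=448a^2/(5\omega)$, it satisfies
\begin{align}
|\Sigma_j-\sigma-e_j|&\le C_0\eta^2&&\text{on the free links},\label{free}\\
\Sigma_j-\sigma&=-\Lambda\eta^2(p_j+q_{j+1}-1+r_j),\quad|r_j|\le C_1\epsilon_0,&&\text{on the locked links}.\label{locked}
\end{align}
The constant $C_0$ is independent of $K$, and $C_1$ is absolute.
\end{prop}

This is proved in section \ref{sect:apriori}.

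\subsection{Locking of the phases}

\begin{lemm}\label{lem:phase}
For $n\ge7$, the map $\mathcal G(\varphi,\xi)=(p_j+q_{j+1}-\xi)_{j=1}^{n-1}$ from $\R^{n-2}\times\R$ to $\R^{n-1}$ has a zero at which $D\mathcal G$ is invertible. The inverse is bounded in the maximum norm independently of $n$.
\end{lemm}

\begin{proof}
As $\varphi_j$ varies, $(q_j,p_j)$ runs over the ellipse $p^2+pq+q^2=3/4$. Take $\xi=\sqrt{3/28}$, so that the ellipse is $p^2+pq+q^2=7\xi^2$, and choose the following points on it:
\[
\begin{array}{c|ccccc}
j&2&3&4,\dots,n-3&n-2&n-1\\\hline
(q_j,p_j)/\xi&(1,2)&(-1,3)&(-2,3)&(-2,-1)&(2,1)\\
m_j&4/5&1/5&-1/4&5/4&5/4
\end{array}
\]
Then $\mathcal G=0$. The last row lists $m_j=(2q_j+p_j)/(2p_j+q_j)$. Variations satisfy $\dot p_j=-m_j\dot q_j$ and $\dot q_j=-(2p_j+q_j)\dot\varphi_j/\sqrt3$, where $|2p_j+q_j|\ge4\xi$. So the equation $D\mathcal G(\dot\varphi,\dot\xi)=g$ is equivalent to
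\[
\dot q_2=\dot\xi+g_1,\qquad\dot q_{j+1}=m_j\dot q_j+\dot\xi+g_j\quad(2\le j\le n-1),\qquad\dot q_n=0 .
\]
Products of consecutive $m_j$ decay geometrically. Hence the recursion gives $\max|\dot q_j|\le C(|\dot\xi|+\max|g_j|)$. For $\dot\xi=1$ and $g=0$ it gives $\dot q_4=34/25$, then $0<\dot q_j<2$ for $4\le j\le n-2$, and therefore $\dot q_n>1$. Thus the condition $\dot q_n=0$ determines $\dot\xi$, with $|\dot\xi|\le C\max|g_j|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jet}]
We solve the $N$ equations $\Sigma_j-\sigma=-\Lambda\eta^2(\xi-1)$ for the $N$ unknowns $(\varphi,\xi,e)$. Let $D$ be the derivative of $\mathcal G$ at the zero given by Lemma \ref{lem:phase}. The solutions are the fixed points of the continuous map
\[
(\varphi,\xi)\mapsto(\varphi,\xi)-D^{-1}\big(\mathcal G(\varphi,\xi)+r\big),\qquad e_j\mapsto e_j-(\Sigma_j-\sigma)-\Lambda\eta^2(\xi-1).
\]
If $(\varphi,\xi)$ is within distance $\rho$ of that zero in the maximum norm, then its image is within distance $C(\rho^2+\epsilon_0)$, where $C$ is absolute. We fix $\rho<1$ and $\epsilon_0$ so that this is at most $\rho$. By \eqref{free}, the image of $e_j$ is bounded by $(C_0+180/\mu)\eta^2\le K\eta^2$. Brouwer's theorem provides a fixed point, and with it a solution of \eqref{eq:s}--\eqref{eq:U}. The velocity \eqref{galilei} is a bounded weak solution of \eqref{nse} for all time, and is therefore smooth.

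From here on, constants may depend on $P$. Put $S=\omega/P$. By \eqref{speeds}, $U+Sy$ is bounded on $[y_1,y_n]$. On the complementary arc, \eqref{Sigma} and the bound on $\int|\tau|$ show that $U$ differs from a primitive of $\Sigma+2R/P$ by a bounded function. Let $(U^\sharp)'$ equal $-S$ on the first arc and $\Sigma+2R/P+c_L$ on the second, where $c_L=O(1/L)$ makes the mean zero. Then 1.) holds, because the total variation of $\Sigma$ is $O(\alpha L^2)$. The second arc is shorter than $L/4$, and on it $(U^\sharp)'+S=|J|/P+\Sigma-\sigma+c_L$. This is positive, since $|\Sigma-\sigma|\lesssim\eta^2$. Thus 2.) holds.
\end{proof}

\section{A priori estimates: $N$-independent bounds}\label{sect:apriori}

We now prove Proposition \ref{prop:pinned}. Until section \ref{sect:pert} we take $\alpha=0$ and $F_1=0$. Let $d(y)$ be the distance from $y$ to $P\Z$, and let $C_j=[y_j-P/2,y_j+P/2]$ be the $j$-th \emph{cell}. Fix $\theta=\theta_1\sqrt{\mu a^2/2}/10$ and $\theta_2=\theta/10$, and set
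\[
\|s\|=\sup_j\int_{C_j}e^{\theta d}[s]\,dy .
\]
By \eqref{fields} we have $[w]\lesssim\|s\|e^{-\theta d}$. A wave and its $L$-periodic images have the same speed. Their interaction is $O(\eta^3)$, and is absorbed below without further mention.

\subsection{Solvability of the pinned problem}
Write $s^r=s-s^*$ and $w^r=w-\sum_lw_l$, and let $\delta_j$ be the derivative of $U-U^*$ at the midpoint of $I_j$. With $y$ measured from $y_j$, and with $V_j=V[\one_{C_j}s^r]$, we have
\begin{gather}
U-U^*=b_j+V_j+\delta_j\max\{y,0\}+\delta_{j-1}\min\{y,0\}\quad\text{on }C_j,\label{W}\\
P\delta_j=b_{j+1}-b_j+V_{j+1}(-\infty)-V_j(+\infty).\label{delta}
\end{gather}
The second identity is the continuity of $U$ at the midpoint. By the definition of the fields,
\begin{equation}\label{E1}
(\partial_t+U\partial_x-\Delta)\zeta^r=s^r_{\ne}-\sum_l(U-U_l)\partial_x\zeta_l .
\end{equation}
Since each wave is an exact solution for its own layer, \eqref{eq:s} is equivalent to
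\begin{equation}\label{E2}
s^r=-F\psi^r_x+\sum_l\sum_{i\ne l}H''(y-y_i)\partial_x\psi_l+\sum_{l\ne l'}B(w_l,w_{l'})+2\sum_lB(w_l,w^r)+B(w^r,w^r).
\end{equation}
On the two links adjacent to an active layer $l$, \eqref{speeds} and \eqref{tails} give
\begin{equation}\label{Ustar}
|U^*-U_l|\lesssim e^{-2(P-|y-y_l|)}+K\eta^2|y-y_l| .
\end{equation}
Elsewhere $|U^*-U_l|\lesssim|y-y_l|$. Using \eqref{tails} again, we find that
\begin{equation}\label{cross}
\sum_l[(U^*-U_l)\partial_x\zeta_l]\lesssim\eta^{1+\theta_1/2}e^{-d},\qquad\sum_{l\ne l'}[B(w_l,w_{l'})]\lesssim\eta e^{-\theta_1d}.
\end{equation}

Let $\Phi_j=\omega t+\vartheta_{j+1}-\vartheta_j$. For active $j$, let $z^j$ be the solution of \eqref{scatter} with
\begin{equation}\label{incoming}
G_+=\eta A_-e^{i\Phi_j},\qquad G_-=\eta A_+e^{-i\Phi_{j-1}},
\end{equation}
except that $G_-=0$ for $j=1$ and $G_+=0$ for $j=n$. In frame $j$, these are the tails of the two neighboring waves.

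\begin{prop}\label{prop:solve}
The pinned problem has a locally unique solution, continuous in the data, with
\begin{equation}\label{first}
\|s^r\|+\max_j|b_j|+\|U-U^*\|_{L^\infty}\lesssim\eta,\qquad[w^r]\lesssim\eta e^{-\theta d}.
\end{equation}
For active $j$ we have $b_j=o(\eta)$, and $\one_{C_j}s^r=z^j+o(\eta)$ in $X_\theta$ in frame $j$.
\end{prop}

\begin{proof}
Write the problem as $\F(Y)=0$ for $Y=(s^r,b)$, normed by $\|s^r\|+\max|b_j|$. The components of $\F$ are the difference of the two sides of \eqref{eq:s} and the values of $\ell$. By \eqref{W}--\eqref{delta}, $|U-U^*|\lesssim\|Y\|$ and $|\delta_j|\lesssim\|Y\|/P$. By \eqref{prod} and \eqref{fields}, the second derivative of $\F$ is therefore bounded on the unit ball, uniformly in $P$ and $N$.

At $Y=0$, \eqref{E1} and \eqref{cross} give $[w^r]=o(\eta)e^{-\theta d}$. Hence $\|\F(0)\|\lesssim\eta$, by \eqref{E2} and \eqref{cross}. On an active cell, the only terms that are not $o(\eta)$ are those in which the $|k|=1$ velocity of a neighbor multiplies $H''$ or the vorticity of the wave of that cell. By Proposition \ref{prop:layer}(b) and dominated convergence, these terms agree up to $o(\eta)$ with the forcing in \eqref{scatter} given by \eqref{incoming}.

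Next we compute $D\F(0)$. Every term in the derivative of the right side of \eqref{eq:s} contains either $F$ or a field of $s^*$. The region $d\ge M$ thus contributes $O(e^{-M}+\eta)$ to its operator norm. Within distance $M$ of $y_j$, the fields of sources outside $C_j$ are $o(1)$. So are the effects of the slopes $\delta_j,\delta_{j-1}$. By the resolvent identity and \eqref{fields}, we may also replace $U^*$ there, with error $o(1)$, by $U_j$ if $j$ is active and by $U^*(y_j)+H(y-y_j)$ if $j$ is passive. Consequently $D\F(0)$ is, up to $o(1)$, a direct sum over the cells of the operators in Proposition \ref{prop:layer}(a) and (c), with the range of each $\K$ cut off to the cell. This cutoff is again a perturbation of size $o(1)$.

So $D\F(0)$ has a uniformly bounded inverse. The contraction principle gives a solution $Y=-D\F(0)^{-1}\F(0)+O(\eta^2)$, and the stated estimates follow. After rescaling time by $\omega$, $\F(Y)$ is continuous in the data for fixed $Y$ and $N$, by dominated convergence. Since $\|Y-Y'\|\lesssim\|\F(Y)-\F(Y')\|$ near zero, the solution is continuous as well.
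\end{proof}

\subsection{Refinement for the resonant modes}
For active $j$, let $\PP_j$ be the projection onto functions that are independent of time in frame $j$. It commutes with $\Gamma$ and with multiplication by the fields $w_j$.

\begin{prop}\label{prop:gap}
On the two links adjacent to an active layer $j$,
\[
[\PP_js^r]+[\PP_j\zeta^r]+[\nabla\PP_j\zeta^r]\lesssim\eta e^{-(1+\theta_2)d},\qquad[\PP_jw^r]_v\lesssim\eta e^{-d}.
\]
\end{prop}

\begin{proof}
We treat $I_j$; the other link is similar. We claim that $\PP_j$ of the right sides of \eqref{E2} and \eqref{E1} is $O(\eta e^{-(1+\theta)d})$. By \eqref{tails}, \eqref{cross} and \eqref{first}, this is clear for all terms except $B(w_l,w_{l'})$. If $\{l,l'\}\ne\{j,j+1\}$, one factor is $O(\eta e^{-d})$ and the other is $O(e^{-d})$. The product of a mode of $w_j$ with the mode $k$ of $w_{j+1}$ has frequency $k\omega$ in frame $j$. So only $\bar s_{j+1}\partial_x\psi_j$ survives the projection, and this is $O(\eta e^{-(1+\theta_1)d})$. The claim follows.

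Where $1\le d\le P/10$, we have $|U+j\omega|\ge4R/5-1\ge4$. The bound on the vorticity now follows from Lemma \ref{lem:ode}(c) for $|k|=1$ and from Lemma \ref{lem:ode}(a) for $|k|\ge2$. Applying $\Delta^{-1}$, and using \eqref{first} outside the link, gives the bound on the velocity. Note that $\PP_j\tilde U=0$.
\end{proof}

\begin{prop}\label{prop:res}
We have $\delta:=\max_j|\delta_j|\lesssim K\eta^2/P$.
\end{prop}

\begin{proof}
Put $D=K\eta^2+\delta$. We show that on every cell, with $y$ measured from $y_j$,
\begin{equation}\label{goal}
|b_j|+\int_{C_j}|y||\bar s^r|\,dy\lesssim D .
\end{equation}
Then \eqref{delta} gives $P\delta\lesssim K\eta^2+\delta$, which is the assertion.

\subsubsection*{Step 1: Terms that come from other cells}
Consider the $(0,0)$ mode of \eqref{E2} on $C_j$. The first two terms have zero $x$-average. The third has zero time average, since distinct waves have distinct speeds. The last is $O(\eta^2e^{-\theta d})$. In $B(w_l,w^r)$ only $\PP_lw^r$ contributes. Let $l\ne j$. On the links adjacent to $l$, Proposition \ref{prop:gap} bounds this contribution by
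\[
\eta e^{d}\cdot\eta e^{-(1+\theta_2)d}+(\eta e^d)^{1+\theta_1}\cdot\eta e^{-d}\lesssim\eta^2e^{-\theta_2d}.
\]
Away from those links, $[w_l]\lesssim\eta e^{-d}$ and \eqref{first} suffices. This proves \eqref{goal} for passive $j$.

Now let $j$ be active. We work in frame $j$ and put $z=\one_{C_j}\PP_js^r$. Projecting \eqref{E2} gives
\begin{equation}\label{zeq}
z=H''\PP_j\psi^r_x+2B(w_j,\PP_jw^r)+g\quad\text{on }C_j,\qquad[\bar g]\lesssim\eta^2e^{-\theta_2|y|},\quad[g_{\ne}]\lesssim\eta^2e^{(1-\theta_2)|y|}.
\end{equation}
The bound on $\bar g$ was just proved. For $g_{\ne}$ we use \eqref{first} and the bound $[w_l]\lesssim\eta e^{|y|}$ for $l\ne j$. Products of two such waves are $O(\eta^2)$. Among their products with $w_j$, only $\bar s_l\partial_x\psi_j=O(\eta^2e^{(1-\theta_1)|y|})$ survives the projection.

\subsubsection*{Step 2: Comparison with the isolated layer}
Let $\chi$ be a cutoff that equals one on $C_j$ and vanishes at distance one from it. By \eqref{E1},
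\[
\big((U_j+j\omega)\partial_x-\Delta\big)(\chi\PP_j\zeta^r)=z_{\ne}-(b_j+V[z])\partial_x\zeta_j+h,\qquad[h]\lesssim De^{(1-\theta_2)|y|}.
\]
Indeed, $h$ has three kinds of terms. Those supported outside $C_j$ are $O(\eta e^{-(1+\theta_2)|y|})$, by Proposition \ref{prop:gap} and \eqref{tails}, and there $e^{-2|y|}\le\eta$. The term $(U-U_j)\partial_x\PP_j\zeta^r$ is $O(\eta^2)$ on $C_j$. Finally, by \eqref{W} and \eqref{Ustar},
\[
[(U-U_j-b_j-V[z])\partial_x\zeta_j]\lesssim\big(\eta^2e^{2|y|}+D(1+|y|)\big)e^{-(1+\theta_1)|y|}\quad\text{on }C_j .
\]
By Lemma \ref{lem:ode}(a), the fields of $h$ are $O(De^{(1-\theta_2)|y|})$. The remaining vorticity $(1-\chi)\PP_j\zeta^r$ induces on $C_j$ a potential flow of size $O(\eta^2e^{|y|})$, by Proposition \ref{prop:gap} and \eqref{first}. In \eqref{zeq} this flow multiplies only $H''$ and the vorticity of $w_j$. Hence \eqref{tails} gives
\[
z=\one_{C_j}\big(\K^\sigma(z,b_j)+g_{\ne}\big)+O(De^{-\theta_2|y|}).
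\]

\subsubsection*{Step 3: Conclusion}
Put $z'=z-\one_{C_j}g_{\ne}$. By Lemma \ref{lem:ode}(a) and \eqref{tails}, $\K^\sigma(\one_{C_j}g_{\ne},0)=O(\eta^2e^{-\theta_2|y|})$. Therefore
\[
z'-\one_{C_j}\K^\sigma(z',b_j)=O(De^{-\theta_2|y|}),\qquad\ell(z')=O(\eta^2).
\]
Proposition \ref{prop:layer}(c), applied in $X_{\theta_2/2}$, bounds $(z',b_j)$ by $CD$. Since $\bar z'=\one_{C_j}\bar s^r$, this proves \eqref{goal}.
\end{proof}

\subsection{The stress in a link}
We evaluate \eqref{Sigma} at the midpoint of $I_j$. By Proposition \ref{prop:res},
\begin{equation}\label{mid}
\Sigma_j-\sigma-e_j=-\Big(\tau-\sum_l\tau_l\Big)+o(\eta^2).
\end{equation}
Distinct waves produce no mean stress together, and the terms quadratic in $\psi^r$ are $O(\eta^{2+\theta})$ at the midpoint. There remain the cross terms between $\psi_l$ and $\PP_l\psi^r$. For $l\notin\{j,j+1\}$ they are $O(\eta^{5/2})$. For $l\in\{j,j+1\}$ the two factors are $O(\eta^{1/2})$ and $O(\eta^{3/2})$, by Proposition \ref{prop:gap}. This proves \eqref{free}.

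Let $I_j$ be locked. The modes $|k|\ge2$ contribute $O(\eta^{9/10+3/2})$ to the cross terms. The modes $|k|=1$ contribute the time average of $-2\im(\partial_y\psi_1\,\overline{\psi_1})$ to $\tau$. Write $\psi_1=\psi^{<}+\psi^{>}$, where the two parts are induced by the vorticity below and above the midpoint. Then $\partial_y\psi_1=\psi^{>}-\psi^{<}$ there, so that
\[
-2\im(\partial_y\psi_1\,\overline{\psi_1})=-4\im(\psi^{>}\,\overline{\psi^{<}}).
\]
In its own frame, wave $j+1$ contributes $\eta^{1/2}(A_-+o(1))$ to $\psi^>$ and $o(\eta^{1/2})$ to $\psi^<$. In frame $j$, the contribution of $\PP_{j+1}\zeta^r$ to $\psi^<$ is
\[
-\frac{\eta^{1/2}}2\int_{-\infty}^{P/2}e^{y}(\PP_{j+1}\zeta^r)_1\,dy .
\]
By Proposition \ref{prop:gap} and \eqref{first}, the part of this integral with $|y|\ge M$ is $O(\eta e^{-\theta_2M})$. For $|y|\le M$, Proposition \ref{prop:solve}, \eqref{E1} and \eqref{cross} give $\zeta^r=\Gamma z^j+o(\eta)$, where $\Gamma$ is now that of the isolated wave with $\sigma=0$. Hence this contribution is $\eta^{1/2}$ times the $e^{i\omega t}$ component of the outgoing amplitude $E^j_+$ of $z^j$, up to $o(\eta^{3/2})$. The same argument applies with the two layers exchanged. Thus, with $\av\cdot$ denoting the time average,
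\[
\tau-\sum_l\tau_l=-4\eta\im\big\langle e^{i\Phi_j}\big(A_-\overline{E_+^j}+E_-^{j+1}\overline{A_+}\big)\big\rangle+o(\eta^2).
\]
By Proposition \ref{prop:layer}(b),(d) and \eqref{incoming}, we may replace $A_\pm$ by $2a$ and $E^j_\pm$ by $2i\Theta_j$, where
\[
\Theta_j=-\frac{56a\eta}{5\omega}\big(\cos(\Phi_j+\pi/3)-\cos(\Phi_{j-1}+\pi/3)\big),
\]
and the terms with $\Phi_0$ and $\Phi_n$ are omitted. The error is at most an absolute constant times $\epsilon_0\Lambda\eta^2$. Since $\Phi_j-\Phi_{j-1}=\varphi_j$, the result is
\[
-16a\eta\av{(\Theta_{j+1}-\Theta_j)\cos\Phi_j}=\frac{448a^2\eta^2}{5\omega}\,(q_{j+1}-1+p_j).
\]
Together with \eqref{mid}, this proves \eqref{locked}.

\subsection{Friction and the passive layers}\label{sect:pert}
Now fix $P$, and let $\alpha$ and $F_1$ be as in (H3)--(H4). We have $\alpha|U^*-\av{U^*}|\lesssim\delta_0/L$. So $\F$ and $D\F$ change by at most $C_P\delta_0$, uniformly in $N$, and the same is true of the solution. The integral term in $\Sigma_j$ is $O(\alpha L^2)=O(\delta_0)$. Thus \eqref{free} and \eqref{locked} persist for small $\delta_0$.

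It remains to bound $\int|\tau|$ over the passive cells. Let $\nu_j$ be the norm of $\one_{C_j}s$, and let $M_j=\sum_i4^{-|i-j|}\nu_i$. By \eqref{fields}, $[w]\lesssim M_je^{-\theta d}$ on $C_j$. If $j$ is passive, then also $[w]\lesssim\eta^{1/4}e^{-\theta d}$ there. As in the proof of Proposition \ref{prop:solve}, equation \eqref{eq:s} then shows that $(I-\K_{U(y_j)})\one_{C_j}s$ has norm $o(1)M_j$. Hence $\nu_j\le o(1)M_j$. We sum this over the passive layers of one period. Since all $\nu_i$ are bounded, we obtain $\sum_{j=n+1}^NM_j\lesssim1$. As $|\tau|\lesssim M_j^2e^{-2\theta d}$ on $C_j$, the proof of Proposition \ref{prop:pinned} is complete.\qed

\appendix

\section{Proofs of Lemma \ref{lem:ode} and Proposition \ref{prop:layer}}\label{app}

\subsection{The decay lemma}
By Kato's inequality, $|z|\le(2|k|)^{-1}e^{-|k||\cdot|}*|g|$. The real part of the local energy identity, in which $W$ does not appear, bounds $[z']$. This proves (a).

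For (b), multiply the equation by $(1-i\sgn W)\,\overline z\,m^2$, where $m=e^{-3|y-y_0|/2}$, and take real parts. This gives
\[
\int m^2\big(|z'|^2+5|z|^2\big)\le3\sqrt2\int m^2|z||z'|+\sqrt2\int m^2|g||z| .
\]
Since $18<20$, the first term on the right can be absorbed, and (b) follows.

For (c), we apply these bounds to $z$ times a cutoff. First, (a) on $(0,P)$ gives $[z]+[z']\lesssim e^{-d}$. Next, (b) on the intervals where $1\le d\le P/10$ gives the bound $e^{-(1+\theta)d}$ for $d\le P/20$. Finally, (a) on the interval where $d\ge P/20$ gives the bound $e^{-\theta P/20}e^{-d}\le e^{-(1+\theta/10)d}$.\qed

\subsection{The step profile}
Write $D=d/dy$. The Orr--Sommerfeld operator
\[
\mathcal S_{k,\lambda}\phi=\lambda\zeta+ik(H\zeta-H''\phi)-(D^2-k^2)\zeta,\qquad\zeta=(D^2-k^2)\phi,
\]
maps $W^{2,2}(\R)$ to its dual, even when $H'$ is a measure. We begin with $H=R\sgn y$, for which the spectrum is known \cite{Dr}. We recall the computation.

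By scaling we take $k=1$. Let $\re\lambda\ge0$ and $\beta_\pm=\sqrt{1+\lambda\pm iR}$. An eigenfunction has $\zeta=-(\beta_\pm+1)(\phi(0)\pm\phi'(0))e^{-\beta_\pm|y|}$ for $\pm y>0$. The jumps of $\zeta$ and $\zeta'$ at zero must be $-2iR\phi(0)$ and $2iR\phi'(0)$. With $S=\beta_++\beta_-$ and $S'=\beta_+-\beta_-$, these conditions read
\[
(S+2)\phi'(0)=S'(S-1)\phi(0),\qquad(S^2+2S+S'^2)\phi(0)+2S'\phi'(0)=0 .
\]
They are compatible if and only if $(S+2)^2+3S'^2=0$. As $SS'=2iR$ and $\re S>0$, we get
\[
S=\sqrt{1+2\sqrt3R}-1,\qquad\lambda=(S-4)(S+2)/6 .
\]
For general $k$, replace $R$ by $R/k$ and $\lambda$ by $\lambda/k^2$. Thus for $R=4\sqrt3$ and integers $k\ge1$, the only eigenvalue on the imaginary axis is $\lambda=0$, with $k=1$, and $d\lambda/dR=\sqrt3/5$.

Fix $R=4\sqrt3$ and put $\beta=2+i\sqrt3$. The eigenfunction $\phi$ and the null function $\phi^\dagger$ of the transposed operator are, for $y>0$,
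\[
\phi=2e^{-y}-e^{-\beta y},\qquad\phi^\dagger=\big(1-\tfrac i{\sqrt3}\big)e^{-y}+\tfrac i{\sqrt3}e^{-\beta y}.
\]
They are extended by the symmetry $\phi(-y)=\overline{\phi(y)}$. We find $\int_\R\phi^\dagger\zeta=-20/7$, so the eigenvalue is algebraically simple. Also,
\begin{equation}\label{recept}
\frac{i\int\phi^\dagger H''e^{\pm y}}{\int\phi^\dagger\zeta}=\frac{7iR}{10}\,(\phi^\dagger e^{\pm y})'(0)=\frac{28}5e^{\pm i\pi/3}.
\end{equation}
The stress $\tau=-2\im(\phi'\overline\phi)$ is even, and
\[
T(z):=\int_0^\infty\tau e^{-zy}\,dy=-\frac{2\sqrt3\,(z^2+6z+4)}{(z+4)(z^2+6z+12)},\qquad\int_\R\tau=2T(0)=-\frac1{\sqrt3}.
\]

We next compute the Landau coefficient. At second order, the mode $A\phi e^{ix}+\text{c.c.}$ generates the mean flow $|A|^2V$, where $V=\int_0^y\tau$, and the harmonic $A^2\phi_2e^{2ix}+\text{c.c.}$, where $\mathcal S_{2,0}\phi_2=-i(\phi'^2-\phi\phi'')'$. Let $\zeta_2=(D^2-4)\phi_2$. Pairing the cubic terms with $\phi^\dagger$ gives the term $-g|A|^2A$ in the amplitude equation, with $g=(I_0+I_2)/\int\phi^\dagger\zeta$ and
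\begin{align*}
I_0&=i\int_\R\Big(V\phi^\dagger\zeta+\tau(\phi^\dagger\phi)'\Big),\\
I_2&=i\int_\R\zeta_2\big(\phi^\dagger\overline\phi{}'-{\phi^\dagger}'\,\overline\phi\big)+i\int_\R\overline\zeta\big(\phi^\dagger\phi_2'+2{\phi^\dagger}'\phi_2\big).
\end{align*}
By symmetry, $i\int_\R=-2\im\int_0^\infty$ in each term. All integrands are sums of exponentials. We obtain
\[
I_0=-2\im\Big[-4\big(1-\tfrac i{\sqrt3}\big)T(2)+\big(4-\tfrac{8i}{\sqrt3}\big)T(1+\beta)+\big(-\tfrac{10}7+\tfrac{22\sqrt3\,i}{21}\big)T(2\beta)\Big]=-\frac{1060}{1729}.
\]
For $y>0$,
\[
\phi_2=\frac{2\sqrt3+3i}7e^{-(1+\beta)y}+c_1e^{-2y}+c_2e^{-\gamma y},\qquad\gamma=\sqrt{4+2iR}\approx3.0350+2.2828i .
\]
The symmetry and the jump conditions give four real linear equations at $y=0+$:
\[
\im\phi_2=0,\qquad\re\phi_2'=0,\qquad\im\zeta_2=-2R\phi_2,\qquad\re\zeta_2'=-R-2R\im\phi_2' .
\]
Their solution is $c_1\approx-0.3099-0.0714i$ and $c_2\approx-0.3090-0.3571i$. To two decimals, the two terms of $I_2$ are then $0.09$ and $-0.55$. So $I_0$ and $I_2$ are both negative, and $g\approx0.37$. Only the inequality $g>0$ will be used.

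\subsection{Smoothing and bifurcation}
Replace $\sgn y$ by a smooth, odd, nondecreasing function that equals $\sgn y$ for $|y|\ge h$. As $h\to0$, the operators $\mathcal S_{k,\lambda}$ converge in norm. For $\re\lambda\ge0$ they are compact perturbations of coercive operators. Testing with $\overline\phi$ shows that eigenvalues on the imaginary axis can occur only for bounded $k$ and $\lambda$, uniformly in $h$. Hence, for small $h$ and $R$ near $4\sqrt3$, the only possible one is a simple eigenvalue $\lambda(R)$ with $k=1$. It is real by symmetry, and it crosses zero transversally at some $R_h\to4\sqrt3$.

The functions $\phi,\phi^\dagger,\phi_2$ converge in $W^{2,2}$. Therefore $g$, $\int\tau$ and the coefficients \eqref{recept} converge to the values above. So does the coefficient of $e^{-|y|}$ in $\phi$, whose limit is $2$. We choose $h$ small, then $\mu$, then $a$, and finally $\sigma_0$.

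On time-independent sources in $X_{1/4}$, the map $Q^\sigma(s,b)$ is smooth in $(s,b,\sigma,R)$. Indeed, the fields and their derivatives are $O(e^{-|y|/6})$, while each term of $Q^\sigma$ is quadratic or compactly supported. The map commutes with translations in $x$. For $b=0$ it also commutes with the reflection $(x,y)\mapsto(-x,-y)$, under which $\psi$ is even and the mean flow is odd. For $\sigma=0$, Lyapunov--Schmidt reduction turns the equation $s=Q^0(s,b)$ into
\[
A\big(\lambda(R)-ib-g|A|^2+\text{higher order terms}\big)=0,
\]
where the bracket is real for $b=0$. For small $a$ we choose $R$ so that $A=a$, $b=0$ is a solution. Then $\lambda(R)=ga^2+O(a^4)\ne0$. This proves (a), since $\K_b$ acts on each mode through the resolvent at an imaginary value of $\lambda$, and is small when $k$ or $\lambda$ is large.

The derivative of the reduced equation is, to leading order, $-2ga^2\re\dot A-ia\dot b$. Thus $(z,b)\mapsto z-\K^0(z,b)$ is onto on time-independent sources, and its kernel is spanned by $(\partial_xs^0,0)$. We choose $\ell$ with $\ell(\partial_xs^0)\ne0$. This proves the time-independent part of (c) for $\sigma=0$. The implicit function theorem in the class of reflection-symmetric sources now gives $s^\sigma$. The statements about $\tau^\sigma$ and $J$ follow from the expansion in $a$.

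We turn to the tails. Using \eqref{prod} and Lemma \ref{lem:ode}(a) a few times, we find $[s^\sigma]\lesssim e^{-9|y|/5}$. The same bound then holds for the modes $|k|\ge2$ of the fields. For $\sigma<0$, put $P=2R/|\sigma|$. The profile has modulus at least $4$ for $1\le|y|\le P/10$ and for $|y|\ge P$. The three steps in the proof of Lemma \ref{lem:ode}(c), followed by Lemma \ref{lem:ode}(b) on $|y|\ge P$, bound the vorticity of the first mode by $e^{-(1+\theta_1)|y|}$. This yields \eqref{tails}, and the limits $A_\pm=-\frac12\int e^{\pm y}\zeta^0_1\,dy$.

For $\sigma=0$, the profile is within $O(a^2)$ of $\pm R$ for $|y|\ge1$. Since $\re\beta=2$ and $\re\gamma>3$, perturbation from constant coefficients gives, uniformly in small $a$,
\begin{equation}\label{tail0}
[w^0]_v\lesssim ae^{-|y|},\qquad[w^0]_\zeta\lesssim ae^{-3|y|/2}.
\end{equation}
It also shows that the vorticity of the modes $k=0,\pm2$ is $O(a^2e^{-5|y|/2})$. By dominated convergence, $A_\pm/a$ is as close to $2$ as we wish. This proves (b).

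\subsection{Oscillating perturbations}
The operator $\K^0$ preserves each time frequency $\Omega=m\omega$. Let $\Omega\ne0$. The $x$-average of $\K^0(z,0)$ is $-\partial_y\dot\tau$, where the variation $\dot\tau$ of the stress depends only on $z_{\ne}$. It generates the flow
\[
\tilde U(y)=\frac12\int\sgn(y-y')\,e^{-\sqrt{i\Omega}\,|y-y'|}\,\dot\tau(y')\,dy',
\]
and $\|\tilde U\|_{L^\infty}+\int[\tilde U_{yy}]\lesssim a\|z_{\ne}\|_{X_{1/4}}$, uniformly in $\Omega$. After eliminating $z_0$, we are left with an operator on $z_{\ne}$ that differs from the laminar one at $R_h$ by $O(a)$. For any fixed $\Omega_0>0$ and small $a$, it is uniformly invertible when $|\Omega|\ge\Omega_0$.

For $|\Omega|\le\Omega_0$ we reduce to the neutral modes $A(t)\phi e^{ix}+\text{c.c.}$ To leading order, $\dot\tau=a(A+\overline A)\tau$. Since $\tau$ is even, $\tilde U$ then equals $a(A+\overline A)V$ up to $O(a|A||\Omega|^{1/2}(1+|y|))$. The reduced operator is therefore
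\begin{equation}\label{reduced}
A\mapsto A'+ga^2(A+\overline A),
\end{equation}
up to an error $O(\Omega^2+a|\Omega|+a^2|\Omega|^{1/2}+a^3)$. There is no term of order $a$ alone, since the first mode of the wave maps $k=\pm1$ to even wavenumbers. At frequency $\Omega$, \eqref{reduced} is a normal $2\times2$ matrix with eigenvalues $i\Omega$ and $i\Omega+2ga^2$. Its inverse has norm $1/|\Omega|$. Because $|\Omega|\ge\mu a^2$, the relative error is $O(\Omega_0+a/\mu)$.

This gives invertibility on $X_{1/4}$, uniformly in $m$. Since $\K^0$ maps each $X_\theta\times\R$ boundedly into $X_{1/4}$, we obtain (c) for $\sigma=0$. Finally, $\K^\sigma\to\K^0$ in norm on $X_{1/4}\times\R$ as $\sigma\to0$, by \eqref{tails} and the resolvent identity. So (c) holds for small $\sigma_0$ by the same reasoning.

For (d), let $G=\max_t(|G_+|+|G_-|)$. By \eqref{tail0}, the term $B(w^0,w^{in})$ is $O(aG)$ in $X_{1/4}$. Its $x$-average generates a flow of size $O(aG/\sqrt\omega)$, whose product with the wave is $O(aG/\sqrt\mu)$. Hence, by \eqref{recept}, the right side of the reduced equation is
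\[
\tfrac{28}5\big(e^{i\pi/3}G_++e^{-i\pi/3}G_-\big)+o(1)G,
\]
where $o(1)$ now denotes a quantity that is small by our choice of $h$, $\mu$ and $a$. Solving \eqref{reduced} gives $\im A=\Theta+o(1)G/\omega$ and $\re A=O(G/a^2)+o(1)G/\omega=o(1)G/\omega$. The component of $z_{\ne}$ complementary to the neutral modes is $o(1)G/\omega$ as well.

It remains to pass to the integrals $E_\pm$. For $|y|\ge1$, the first mode of $z$ consists of products of three kinds: the velocity of the wave with the vorticity of the response, which is integrable; the vorticity of the wave with the velocity of the response, which is bounded; and $\nabla\psi^{in}$ with the vorticity of the modes $k=0,2$ of the wave. By \eqref{tail0} and the sentence after it, $\int_{|y|\ge2}e^{|y|}[z_1]\,dy\lesssim aG/\omega$. By Lemma \ref{lem:ode}(b), $\Gamma$ is bounded on the first mode with this weight. Since $\phi$ is close to $2e^{-|y|}$ at infinity, we conclude that
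\[
E_\pm=2A+o(1)G/\omega=2i\Theta+o(1)G/\omega .
\]
This proves (d).\qed

\end{document}
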